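\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The sharp symmetric John--Nirenberg inequality\\ from the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dobronravov's sharp bound for the average of $\exp|\varphi-\av{\varphi}{I}|$, where $\varphi$ is a $\BMO$ function on an interval $I$. The proof uses the rising sun lemma and Taylor's formula in place of a Bellman function.
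\end{abstract}

\section{Introduction.}

This note gives an elementary proof of the sharp symmetric integral John--Nirenberg inequality, due to Dobronravov~\cite{Dob}. We first fix the notation and recall how inequalities of this kind have been proved.

Throughout, $I$ is a bounded interval, functions are real-valued, $y_+=\max(y,0)$, and $\av{\varphi}{J}=\frac1{|J|}\int_J\varphi$. For $\eps\ge0$, the class $\BMO_\eps(I)$ consists of those $\varphi\in L^2(I)$ for which
\begin{equation}\label{bmo}
\av{(\varphi-\av{\varphi}{J})^2}{J}=\min_{c\in\R}\,\av{(\varphi-c)^2}{J}\le\eps^2
\qquad\text{for every interval }J\subseteq I.
\end{equation}
John and Nirenberg~\cite{JN} showed that the distribution of such a function has exponential tails. Slavin and Vasyunin~\cite{SV} obtained the sharp one-sided bound
\begin{equation}\label{onesided}
\av{\exp(\varphi-\av{\varphi}{I})}{I}\le\frac{e^{-\eps}}{1-\eps},\qquad \varphi\in\BMO_\eps(I),\quad 0\le\eps<1.
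\end{equation}
Vasyunin and Volberg~\cite{VV} found the sharp weak-type bounds, and Dobronravov~\cite{Dob} found the analogue of~\eqref{onesided} with $|\varphi-\av{\varphi}{I}|$ in the exponent (Theorem~\ref{main} below).

All three papers use Bellman functions. The one in~\cite{Dob} is a function of two variables, glued from four pieces when $\eps<\frac12$ and from three when $\frac12\le\eps<1$. To get the upper bound, one checks that the pieces fit together in a $C^1$ fashion and are locally concave (one of them comes from~\cite{SV}), and then applies the duality theorem of~\cite{SZ}. We replace all of this by the inequality
\begin{equation}\label{key}
\av{(\varphi-u)_+^2}{I}\le2\eps\av{(\varphi-u)_+}{I},\qquad \varphi\in\BMO_\eps(I),\quad u\ge\av{\varphi}{I}-\eps,
\end{equation}
which follows from one application of the rising sun lemma. Taylor's formula then gives the sharp constant in both ranges of $\eps$ at once. We do not compute the Bellman function itself; for that, see~\cite{Dob}.

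The use of Riesz's rising sun lemma~\cite{Riesz} for sharp $\BMO$ estimates is not new. For the $L^1$-based norm, it underlies the rearrangement inequality of Klemes~\cite{Kl} and the sharp John--Nirenberg constants of Korenovskii~\cite{Kor} and Lerner~\cite{Ler}. Zhang~\cite{Zh} has recently applied it to functions of bounded lower oscillation. Our proof of~\eqref{key} is closest to the argument of Klemes, which also compares the rising sun intervals with a level set. The extremal functions in Section~\ref{optimizers} are those of~\cite{Dob}; only the verification of~\eqref{bmo} for them is different.

\section{Main result and the tail estimate.}

\begin{theorem}[Dobronravov {\cite[Theorem 2.1]{Dob}}]\label{main}
Every $\varphi\in\BMO_\eps(I)$ satisfies
\begin{equation}\label{JNsym}
\av{\exp|\varphi-\av{\varphi}{I}|}{I}\le C(\eps):=
\begin{cases}
e^{\eps}, & 0\le\eps\le\frac12,\\[2pt]
\dfrac{e^{1-\eps}}{2-2\eps}, & \frac12\le\eps<1,\\[6pt]
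+\infty, & \eps\ge1.
\end{cases}
\end{equation}
For each $\eps\ge0$, equality holds for some $\varphi\in\BMO_\eps(I)$.
\end{theorem}

We will derive~\eqref{JNsym} from the following integrated form of~\eqref{key}.

\begin{theorem}\label{tail}
If $\eps>0$ and $\varphi\in\BMO_\eps(I)$, then the function $u\mapsto e^{u/\eps}\av{(\varphi-u)_+^2}{I}$ is non-increasing for $u\ge\av{\varphi}{I}-\eps$.
\end{theorem}

Theorem~\ref{tail} is proved in Section~\ref{sun}. The functions that give equality in~\eqref{JNsym} are presented in Section~\ref{optimizers}.

\begin{proof}[Proof of~\eqref{JNsym}, assuming Theorem~\ref{tail}]
We may suppose that $0<\eps<1$ and $\av{\varphi}{I}=0$. Put $a=\min(\eps,1-\eps)$. Then the first two cases of~\eqref{JNsym} become the single formula
\begin{equation}\label{const}
C(\eps)=e^a\Big(1+\frac{\eps^2-a^2}{2a}\Big).
\end{equation}
Let $F(u)=\frac12\av{(|\varphi|-u)_+^2}{I}$. For $u\ge0$ we have $(|\varphi|-u)_+^2=(\varphi-u)_+^2+(-\varphi-u)_+^2$, so Theorem~\ref{tail}, applied to $\varphi$ and to $-\varphi$, gives
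\begin{equation}\label{decay}
F(u)\le F(a)\,e^{-(u-a)/\eps},\qquad u\ge a.
\end{equation}
Next, for every $y\ge0$,
\begin{equation}\label{taylor}
e^{y-a}\le1+\frac{y^2-a^2}{2a}-\frac{1-a}{2a}(y-a)_+^2+\frac12\int_a^\infty(y-u)_+^2\,e^{u-a}\,du.
\end{equation}
Indeed, if $y\ge a$, the first three terms on the right add up to $1+(y-a)+\frac12(y-a)^2$, and the two sides are equal by Taylor's formula. If $y\le a$, the last two terms vanish, and~\eqref{taylor} says that at $s=y^2$ the function $s\mapsto e^{\sqrt s-a}$ lies below its tangent at $s=a^2$. This function is concave on $[0,1]$, because $e^y/y$ decreases on $(0,1]$.

Substitute $y=|\varphi|$ into~\eqref{taylor} and average over $I$. Using $\av{\varphi^2}{I}\le\eps^2$, Tonelli's theorem, and then~\eqref{decay}, we get
\begin{align*}
e^{-a}\av{e^{|\varphi|}}{I}
&\le1+\frac{\eps^2-a^2}{2a}-\frac{1-a}{a}F(a)+\int_a^\infty F(u)\,e^{u-a}\,du\\
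&\le1+\frac{\eps^2-a^2}{2a}+\Big(\frac{\eps}{1-\eps}-\frac{1-a}{a}\Big)F(a).
\end{align*}
Since $a\le1-\eps$, the coefficient of $F(a)$ is non-positive. In view of~\eqref{const}, this proves~\eqref{JNsym}.
\end{proof}

\begin{remark}
The first two terms in~\eqref{taylor} can be read off from~\cite{Dob}: the function $e^a\big(1+\frac{x_2-a^2}{2a}\big)$ describes the tangent plane to the Bellman function of that paper at $(x_1,x_2)=(0,\eps^2)$.
\end{remark}

\section{Proof of the tail estimate.}\label{sun}

We need the rising sun lemma in the form used in~\cite{Kl} and~\cite[Lemma~2.1]{Ler}. A proof is included for completeness.

\begin{lemma}[F.~Riesz]\label{riesz}
Let $\varphi\in L^1(I)$ and $\lambda\ge\av{\varphi}{I}$. There are at most countably many disjoint intervals $J_k\subseteq I$ such that $\av{\varphi}{J_k}=\lambda$ for each $k$, and $\varphi\le\lambda$ almost everywhere outside their union.
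\end{lemma}

\begin{proof}
Take $I=[0,1]$ and set $G(t)=\int_0^t(\varphi-\lambda)$, $M(t)=\max_{[t,1]}G$, and $H=\min(M,0)$. The function $H$ is continuous and non-increasing. It agrees with $G$ at $0$ and $1$, because $G(1)\le G(0)=0$. Let $J_k$ be the components of the open set $\{G\ne H\}$. At each point of this set either $M>0$ or $M>G$, and in both cases $H$ is constant nearby. Hence $G$ has equal values at the two ends of $J_k$, that is, $\av{\varphi}{J_k}=\lambda$. The restriction of $G$ to the remaining set $\{G=H\}$ is non-increasing, so $\varphi-\lambda=G'\le0$ at almost every point of that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Fix $u\ge\av{\varphi}{I}-\eps$, and put $\lambda=u+\eps$ and $q(y)=(y-u)_+^2-2\eps(y-u)_+$. Then
\[
q(y)\le0\quad\text{for }y\le\lambda,
\qquad\qquad
q(y)\le(y-\lambda)^2-\eps^2\quad\text{for all }y\in\R.
\]
(The second inequality is an identity for $y\ge u$. For $y<u$, its left side is zero and its right side is positive.) Take the intervals $J_k$ from Lemma~\ref{riesz}. Since $\varphi\le\lambda$ almost everywhere outside them and $\av{\varphi}{J_k}=\lambda$, condition~\eqref{bmo} yields
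\[
\int_Iq(\varphi)\le\sum_k\int_{J_k}q(\varphi)\le\sum_k\int_{J_k}\big((\varphi-\av{\varphi}{J_k})^2-\eps^2\big)\le0.
\]
This is~\eqref{key}. By dominated convergence, the function $T(u)=\av{(\varphi-u)_+^2}{I}$ has derivative $T'(u)=-2\av{(\varphi-u)_+}{I}$ at every point. Thus~\eqref{key} reads $T+\eps T'\le0$, or $\big(e^{u/\eps}T(u)\big)'\le0$.
\end{proof}

\section{Optimizers.}\label{optimizers}

Theorem~\ref{main} is invariant under affine changes of the variable, so we are free to choose $I$. We will use the following standard fact about the logarithm.

\begin{lemma}\label{log}
For $0<h\le1$, the function $\psi_h(t)=\big(\log\frac ht\big)_+$ belongs to $\BMO_1((0,1))$.
\end{lemma}

\begin{proof}
Let $J=(r,s)$ with $0<r<s\le1$, and let $w=\psi_h-\psi_h(s)$. At each $t\in J$, either $t<h$ and $tw'(t)=-1$, or $t\ge h$ and $w(t)=0$. Hence $(tw^2)'=w^2-2w$ almost everywhere on $J$, and
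\[
\int_J\big((w-1)^2-1\big)=-r\,w(r)^2\le0.
\]
This gives~\eqref{bmo} with $c=\psi_h(s)+1$. The case $r=0$ follows by passing to the limit.
\end{proof}

\subsection{\texorpdfstring{The case $0\le\eps\le\frac12$.}{The case of small epsilon.}}
On $I=(-1,1)$, take $\varphi(t)=\eps\sign t$. It satisfies~\eqref{bmo} with $c=0$, has mean zero, and $\av{e^{|\varphi|}}{I}=e^\eps$.

\subsection{\texorpdfstring{The case $\frac12<\eps<1$.}{The case of intermediate epsilon.}}
Define $h\in(0,\frac12)$ by $2\eps h=2\eps-1$. On $I=(-1,1)$, take the odd function
\[
\varphi(t)=\big(1-\eps+\eps\psi_h(1-|t|)\big)\sign t.
\]
Its mean is zero. From $\int_0^1\psi_h=h$, $\int_0^1\psi_h^2=2h$, and $\int_0^1e^{\eps\psi_h}=1+\frac{\eps h}{1-\eps}$, we find
\[
\av{\varphi^2}{I}=(1-\eps)^2+2\eps h=\eps^2,
\qquad
\av{e^{|\varphi|}}{I}=e^{1-\eps}\Big(1+\frac{\eps h}{1-\eps}\Big)=\frac{e^{1-\eps}}{2-2\eps}.
\]
It remains to check~\eqref{bmo}. For an interval $J$ that does not contain $0$, it follows from Lemma~\ref{log}. Suppose that $0\in J$. Since $\varphi^2$ is a non-decreasing function of $|t|$, its average over any interval $(0,s)$ or $(-s,0)$ is at most $\av{\varphi^2}{I}=\eps^2$. Splitting $J$ at $0$, we get $\av{\varphi^2}{J}\le\eps^2$, which gives~\eqref{bmo} with $c=0$.

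\subsection{\texorpdfstring{The case $\eps\ge1$.}{The case of large epsilon.}}
On $I=(0,1)$, the function $\varphi(t)=\log\frac1t$ belongs to $\BMO_1(I)\subseteq\BMO_\eps(I)$ by Lemma~\ref{log}, and $e^{\varphi}$ is not integrable. So the left side of~\eqref{JNsym} is infinite. This completes the proof of Theorem~\ref{main}.

\end{document}
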